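# Discovering the long-time dynamics of weakly attracting oscillators with optimal accuracy, with application to levitated cube clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oscillators that relax over many cycles are governed at long times by forces that barely register in their instantaneous acceleration. Xia *et al.* recently fitted such forces for acoustically levitated cube pairs, using a search with no guarantee of convergence or accuracy. Here we give a fitting procedure for weakly nonlinear oscillators that needs only linear regression and forward integration. We prove that it converges geometrically, and that no method improves its worst-case coefficient or attractor-position error by more than a constant factor. It uses positions alone and tolerates both measurement noise and random forcing. The fitted model follows the true Poincaré map for arbitrarily many cycles, with an error bound that does not deteriorate as the attraction weakens. For the cube cluster, we prove that in the weakly nonlinear limit the published minimal model has at most two stable phase-locked states at a given drive, whereas three are observed. We construct a model with equally many terms that has exactly three, with freely prescribed amplitudes.

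## I. INTRODUCTION

Many oscillators approach their steady state over times much longer than one period. The forces that select the steady state are then a small fraction of the total, and are easily lost when equations are inferred by regression on accelerations [1]. Weak formulations reduce the sensitivity to noise [2], and optimal convergence rates are known for a fixed system on a fixed time interval [3]. These results do not control the error as the fast and slow timescales separate.

Xia, Lim, Kim, VanSaders and Jaeger [4] met this problem in a levitated pair of cubes, whose height $y$ and hinge angle $\theta$ settle onto three attractors. They refined a regression by a gradient-free search that matches attractor shape, Poincaré map and frequency. Pruning then gave an eleven-term model, with the attractors attributed to a coupling $\theta y^2$. The evidence is empirical. It leaves open whether the fit converges, how accurate it is, and whether one set of coefficients supports all three attractors.

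Other recent work uses averaging. Ma *et al.* regress on slow amplitudes and phases [5] and on several harmonics [6], and test these methods on examples. Dönmez and Rink [7] bound the error of the resonant coefficients of phase oscillators, but not of the nonresonant ones. Kiran [8] proves recovery of the averaged equation to fixed precision, given densely sampled states and derivatives with noise quadratic in the small parameter. Estimation through an effective model has also been analyzed for multiscale diffusions [9], and periodic orbits can be certified after training [10,11]. To our knowledge, the best attainable accuracy for the full equations of weakly attracting oscillators and for their attractors has not been determined.

Here we determine this accuracy up to constants and give a procedure that attains it. We keep the three stages of Ref. [4], namely regression, refinement and pruning, but replace the search by an iteration that provably contracts. We first bound the errors of the coefficients and of the long-time predictions, and then prove matching lower bounds. Finally we return to the cube cluster and construct a model with three coexisting attractors. All results are analytical, and the proofs are in the appendices.

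## II. METHODS

We consider $d$ coupled oscillators,

$$\ddot q_j+\omega_j^2q_j=\varepsilon F_j(q,\dot q)+s\dot W_j .\tag{1}$$

The $F_j$ are polynomials of degree at most $p\ge1$ with unknown coefficients $\mathbf C$, and the $W_j$ are independent Brownian motions. The nominal frequencies $\omega_j>0$ are given. They need only be accurate to order $\varepsilon$, because detuning, like damping, is part of $F$.

The data are $M$ independent trials with unknown initial conditions, each of duration $T=1/\varepsilon$. Any fixed multiple of this duration is covered by rescaling $\varepsilon$ and $F$. Each trial has $N$ frames,

$$Y_j(t_n)=q_j(t_n)+\sigma\xi_{jn},\qquad t_n=nh,\quad Nh=T,$$

with independent standard Gaussian errors $\xi_{jn}$. We require $h\le h_0$ for a fixed $h_0<\pi/(p\max_j\omega_j)$. For a cubic library this means more than six frames per cycle. The accuracy will be set by

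$$\Delta_u=\delta+\eta,\qquad \Delta_v=\frac{\delta}{\varepsilon}+\eta,\qquad\text{where}\quad \delta=\frac{\sigma}{\sqrt N},\quad \eta=s\sqrt T.\tag{2}$$

To separate the timescales, set $z_j=(q_j-i\dot q_j/\omega_j)e^{-i\omega_jt}$, so that $q_j=\mathrm{Re}(z_je^{i\omega_jt})$. Each force becomes a finite sum,

$$F_j=\sum_{\nu\in\Omega}F_{j\nu}(z)e^{i\nu t},\qquad F_{j,-\nu}=\overline{F_{j\nu}} .$$

Here $F_{j\nu}$ is a linear combination of the monomials $z^\alpha\bar z^{\alpha'}$ of degree at most $p$ with $(\alpha-\alpha')\cdot\omega=\nu$. We collect these monomials in a vector $m_\nu(z)$, and $\Omega$ is the set of all such frequencies.

This invertible linear change of basis splits $\mathbf C$ into a *resonant* part $u$, with $\nu=\pm\omega_j$, and a *nonresonant* part $v$. In the slow time $\tau=\varepsilon t$, the averaged equation [12] contains only $u$:

$$\frac{dZ_j}{d\tau}=-\frac{i}{\omega_j}F_{j\omega_j}(Z),\qquad Z(0)=z(0).\tag{3}$$

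The unknowns are $\phi=(\zeta,u,v)$, where $\zeta$ lists the initial amplitudes of all trials. Fix $R,\lambda>0$. We call $\phi$ *admissible* if $|\phi|<R$, if $|Z|<R$ on $[0,1]$ in every trial, and if

$$\frac1M\sum_{\rm trials}\int_0^1\overline{m_\nu(Z)}\,m_\nu(Z)^{\mathsf T}d\tau>\lambda I\qquad\text{for all }\nu\in\Omega.\tag{4}$$

Condition (4) says that the transients distinguish the monomials. It holds for some $\lambda>0$ whenever the vectors $m_\nu(Z(0))$ span. Since monomials are linearly independent functions, they span for almost every $\zeta$ once $M\ge\max_\nu\dim m_\nu$.

To exclude blow-up under rare noise, we multiply $F$ during the trials and their re-integration by a fixed, smooth, compactly supported cutoff $\chi(|z|^2)$, equal to one for $|z|\le R+2$. Forecasts use the polynomial itself.

The first step of the procedure is a regression on harmonics, in the spirit of Ref. [6]. Divide each trial into $J$ windows of $N_w=N/J$ frames, assuming that $J$ divides $N$. Let $w_k(n)=(2/N_w)\sin^2(\pi n/N_w)$ for $kN_w\le n<(k+1)N_w$, and zero otherwise. These weights sum to one. Compute

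$$S_{kj\nu}=\sum_nw_k(n)Y_j(t_n)e^{-i\nu t_n},\qquad \tilde Z_{kj}=2S_{kj\omega_j},$$

$$\tilde F_{kj\nu}=\begin{cases}i\omega_jJ\,(\tilde Z_{k+1,j}-\tilde Z_{kj}),&\nu=\omega_j,\\ \varepsilon^{-1}(\omega_j^2-\nu^2)S_{kj\nu},&\nu\ge0,\ \nu\ne\omega_j.\end{cases}\tag{5}$$

For each $j$ and $\nu\ge0$, fit $\tilde F_{kj\nu}$ to $m_\nu(\tilde Z_k)$ by least squares, pooling $k=0,\dots,J-2$ and all trials. Negative frequencies follow by conjugation, and the fit at $\nu=0$ is automatically real. Estimate the initial amplitudes by $\tilde Z_0$. We call the resulting parameter vector $\mathcal R[Y]$.

The second step removes the bias of this regression. Let $q^\phi$ be the noise-free solution of Eq. (1) with parameters $\phi$, sampled like the data. Iterate

$$\phi_0=\Pi\,\mathcal R[Y],\qquad \phi_{m+1}=\Pi\big(\phi_m+\mathcal R[Y]-\mathcal R[q^{\phi_m}]\big),\tag{6}$$

where $\Pi$ projects $v$ onto the ball $|v|\le R$ and leaves $(\zeta,u)$ unchanged. Each iteration costs one forward integration per trial. The idea is that of defect correction [13] and indirect inference [14]. Our contribution is to show that, with this $\mathcal R$, it contracts uniformly in $\varepsilon$ and attains the optimal error.

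The optional third step discards the library terms whose fitted coefficients do not exceed a threshold in magnitude. It then projects the fitted $\mathbf C$ onto the remaining terms, orthogonally in the norm $(|u|^2/\Delta_u^2+|v|^2/\Delta_v^2)^{1/2}$. The weights keep the larger error in $v$ from contaminating $u$.

## III. RESULTS

We first bound the error of the fit. Below, $c$ and $K$ denote positive constants that are independent of $\varepsilon$, $h$, $\sigma$ and $s$.

**Theorem 1.** *There are $J$, $c$ and $K$, depending only on $d,p,\omega,h_0,M,R,\lambda$, with the following property. Let the true parameter $\phi^*$ be admissible, let $\varepsilon\le J^{-3}$, and let $L\ge1$ satisfy $L\Delta_u\le c$. With probability at least $1-Ke^{-L^2}$, iteration (6) has a limit $\hat\phi$, with $|\phi_m-\hat\phi|\le K4^{-m}$ and*

$$|\hat u-u^*|\le KL\Delta_u,\qquad |\hat v-v^*|\le K\min(1,L\Delta_v).\tag{7}$$

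*If every nonzero library coefficient exceeds $2KL\Delta_v$ in magnitude, pruning at $KL\Delta_v$ selects exactly the true terms and preserves (7), with a larger $K$.*

The bounds contain no error from averaging, windowing or the finite frame rate. Without noise, all coefficients are recovered exactly at nonzero $\varepsilon$ and $h$. With noise, $\sigma$ may be as large as a small multiple of $\sqrt N$. For comparison, the product of an unsmoothed second difference of $Y$ with $Y$ has bias $-2\sigma^2/h^2$, which matches the weak forces already at $\sigma\sim h\sqrt\varepsilon$.

We next consider the long-time features used in Ref. [4]. Let $\omega_1=1$ and let the other frequencies be integers. On compact parts of the section $q_1=0$, $\dot q_1<0$, the noise-free Poincaré map is

$$P(x)=x+\varepsilon\Gamma_0(x)+O(\varepsilon^2).$$

By a *weak attractor* we mean a zero of $\Gamma_0$ at which all eigenvalues of $D\Gamma_0$ have negative real part.

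**Theorem 2.** *Let $\mathcal K$ be a compact subset of the basin of a weak attractor under the flow of $\Gamma_0$. Let $\varepsilon$ and $L\Delta_u$ be sufficiently small. On the event of Theorem 1, the true and fitted systems each have an attracting limit cycle that attracts all of $\mathcal K$, and*

$$\sup_{n\ge0}\ \sup_{x\in\mathcal K}|\hat P^n(x)-P^n(x)|\le KL\Delta_u.\tag{8}$$

*The two cycles lie within Hausdorff distance $KL\Delta_u$. Their periods, and the Jacobians of their return maps, differ by at most $K\varepsilon L\Delta_u$. The constants may also depend on $u^*$ and $\mathcal K$.*

Shape, convergence and frequency are thus all reproduced, although none enters a cost function. The theorem applies to each coexisting weak attractor, including any that no trial reached. The next result shows that the error scales $\Delta_u$ and $\Delta_v$ cannot be improved.

**Theorem 3.** *Fix an admissible $\phi^*$, and let $\varepsilon\le1$ and $0<\Delta_u\le1$. There is $c>0$ such that the following holds. Change the coefficients either*

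*(a) in any direction, by at most $c\Delta_u$, or*

*(b) in any nonresonant direction, by at most $c\min(1,\Delta_v)$.*

*The new system is admissible, and every test between the two systems errs with probability at least $1/4$ for one of them. Consequently both rates in (7), and the rate $\Delta_u$ for the position of an attractor, are minimax optimal.*

We now apply these results to the cube cluster. We take $q=(y,\theta)$, $p=3$ and $\omega_1=\omega_2=1$, in line with the observed one-to-one locking. The vectors $m_0,\dots,m_3$ have dimensions $5,8,3,4$, so eight generic trials suffice for (4). Of the 70 library coefficients used in Ref. [4], 32 combinations are resonant and 38 are not. One nonresonant combination is the pure third harmonic

$$\theta y^2-\theta\dot y^2-2\dot\theta\dot yy=\mathrm{Re}\big[(\theta-i\dot\theta)(y-i\dot y)^2\big].\tag{9}$$

The optimal error for the coefficient of $\theta y^2$ is therefore $\min(1,\Delta_v)$, while that for the attractors is $\Delta_u$. When $\varepsilon\ll\delta\ll1$ and $\eta\ll1$, the attractors can be learned accurately, but no method can determine this coefficient accurately. Once $\delta\ll\varepsilon$, Theorem 1 determines it.

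It remains to ask which equations can produce three attractors. The minimal model of Ref. [4] is

$$\ddot y=a_0+a_1y+a_2y^2+a_3\dot y,\tag{10}$$

$$\ddot\theta=b_0+b_1\theta+b_2y+b_3\theta y^2+b_4\dot\theta+b_5\dot\theta^2y+b_6\dot\theta\dot yy.\tag{11}$$

The vertical energy changes at the rate $a_3\dot y^2$. Periodic vertical motion therefore requires $a_3=0$, and is then not attracting. We accordingly count stable responses of the hinge to a given $2\pi$-periodic drive, with $(y,\dot y)=r(\cos t,-\sin t)+O(\varepsilon)$. The weakly nonlinear limit is $b_1=-1+\varepsilon\beta_1$ and $b_k=\varepsilon\beta_k$ for $k\ne1$.

**Theorem 4.** *(a) Fix any $\beta_0,\dots,\beta_6$, any $r>0$, and any bounded set of hinge states. For sufficiently small $\varepsilon$, at most two linearly stable $2\pi$-periodic solutions of Eq. (11) start in that set.*

*(b) For any cubic torque $\varepsilon F(\theta,\dot\theta,y,\dot y)$ with this drive, the averaged hinge equation has at most three hyperbolic sinks.*

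The observed number, three, is thus the largest that the cubic library allows at this order, and Eq. (11) does not reach it. To reach it, we choose a cubic torque that vanishes on three lines $\theta=\rho_iy$, borrowing the idea of straight-line normal modes [15]:

$$\ddot y+y=\varepsilon g(1-y^2-\dot y^2)\dot y,\tag{12}$$

$$\ddot\theta+\theta=\varepsilon\Big[\beta\theta y-2\gamma\dot\theta-8\kappa\prod_{i=1}^3(\theta-\rho_iy)\Big].\tag{13}$$

Like Eqs. (10) and (11), this model has eleven library terms and one-way coupling. Its nonlinear torques are all static.

**Theorem 5.** *Fix distinct real $\rho_1,\rho_2,\rho_3$, and fix $g>0$, $\kappa\ne0$ and $\beta$. Every vertical state other than rest converges to the cycle $y=\cos t$. On that cycle, for each sufficiently small $\gamma>0$ and each sufficiently large disc of hinge states, the following holds for small $\varepsilon$.*

*(a) Exactly five $2\pi$-periodic solutions start in the disc. Two are saddles. The other three are exponentially attracting limit cycles of the four-dimensional system, with*

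$$\theta=\rho_i\cos t+O(\gamma+\varepsilon).$$

*They arise from weak attractors in the sense of Theorem 2.*

*(b) The fraction of the disc attracted to these three cycles tends to one as $\varepsilon\to0$.*

*(c) The second harmonic of $\theta$ on cycle $i$ is $-\tfrac16\varepsilon\beta\rho_i\cos2t+O(\varepsilon\gamma+\varepsilon^2)$.*

For $(\rho_1,\rho_2,\rho_3)=(-\rho,\rho,\rho')$ with $0<\rho<|\rho'|$, the cubic is $(\theta^2-\rho^2y^2)(\theta-\rho'y)$, which contains $\theta y^2$. There is then one large attractor and two smaller ones, in phase and in antiphase with $y$. For $\beta\neq0$, each has a component at twice the vertical frequency. This is the qualitative pattern reported in Ref. [4]. It differs from the familiar tristability of the parametrically driven Duffing oscillator [16], which has a rest state and two states of equal amplitude.

## IV. DISCUSSION

We have shown that the long-time dynamics of weakly nonlinear oscillators can be learned at the optimal rate without a nonconvex search. Measurement noise affects the nonresonant part of the force $1/\varepsilon$ times more strongly than it affects the attractors, whereas random forcing affects both equally. A model can therefore predict well at long times even when its individual terms are poorly determined. This adds to the value of independent checks, such as the finite-element evidence for $\theta y^2$ in Ref. [4].

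The theorems assume small $\varepsilon$, a library that contains the true force, and records spanning a bounded number of relaxation times. We have not optimized the constants or shown that they cover the experimental parameters, and we have not run the procedure on data. Theorem 4(a) does not prevent Eq. (11) from describing the three classes with different coefficients or drive amplitudes, or outside the limit considered.

Equations (12) and (13) are a construction that remains to be compared with experiment. Static torque calculations could test the additional terms $\theta^3$, $\theta^2y$ and $y^3$. The vertical gain $g$ is phenomenological, although self-excited oscillations are known in acoustic levitators [17].

## APPENDIX A: CONVERGENCE AND ACCURACY OF THE FIT

We prove Theorem 1, treating $\mathbb C^d$ as a real vector space. With $t=\tau/\varepsilon$, Eq. (1) becomes

$$dz=f(z,t)\,d\tau+\eta\,d\mathcal M,\qquad f_j=-\frac{i\chi}{\omega_j}\sum_\nu F_{j\nu}(z)e^{i(\nu-\omega_j)t}.\tag{A1}$$

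Here $d\mathcal M_j=-i\omega_j^{-1}e^{-i\omega_jt}d\tilde W_j$, and $\tilde W_j(\tau)=\sqrt\varepsilon\,W_j(\tau/\varepsilon)$ is a standard Brownian motion. Let $\bar f$ be the time average of $f$. For bounded $\mathbf C$, the derivatives of $f$ in $z$ and $\mathbf C$ are bounded uniformly in $t$.

Write $\psi=(\zeta,u)$ and $\ell=1/J$, and define the convex set

$$\mathcal D=\{|\psi-\psi^*|\le r_0,\ |v|\le R\}.$$

The averaged solution is independent of $v$ and Lipschitz in $\psi$. We can therefore choose $r_0\le1$, uniformly over admissible $\phi^*$, so that on $\mathcal D$ we have $|Z|\le R+1$ and (4) holds with $\lambda/2$.

We write $O_1(x)$ for a quantity bounded by $Kx$ on $\mathcal D$ together with its first derivatives in $\phi$. Until $J$ is fixed, $K$ does not depend on $J$. Primes denote $d/d\tau$. By Gronwall's inequality, the noise-free $z$ is $O_1(1)$, and so are $Z$, $Z'$ and $Z''$.

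*Expansion of the noise-free solution.* The function

$$V_j(z,t)=\frac{\chi}{\omega_j}\sum_{\nu\ne\omega_j}\frac{F_{j\nu}(z)}{\omega_j-\nu}e^{i(\nu-\omega_j)t}\tag{A2}$$

satisfies $\partial_tV=f-\bar f$. Define $Z^{(1)}$ by $z=Z+\varepsilon V(z,t)+\varepsilon Z^{(1)}$. Differentiating gives

$$(Z^{(1)})'=\Big[\int_0^1D\bar f\big(Z+a(z-Z)\big)\,da\Big]\big(Z^{(1)}+V\big)-(D_zV)f,$$

with $Z^{(1)}(0)=-V(z(0),0)$. This is a linear equation with $O_1(1)$ coefficients, so $Z^{(1)}$ and $(Z^{(1)})'$ are $O_1(1)$. Hence $z-Z=O_1(\varepsilon)$ and $V(z,t)=V(Z,t)+O_1(\varepsilon)$.

Now take the real part of $z_je^{i\omega_jt}$ and pair $\nu$ with $-\nu$. The unpaired term $\nu=-\omega_j$ adds $F_{j\omega_j}(Z)/2\omega_j^2$ to $Z_j^{(1)}$, and we absorb it there. The result is

$$q_j^\phi=\mathrm{Re}\big[(Z_j+\varepsilon Z_j^{(1)})e^{i\omega_jt}\big]+\varepsilon\sum_{\nu\ne\pm\omega_j}\frac{F_{j\nu}(Z)}{\omega_j^2-\nu^2}e^{i\nu t}+O_1(\varepsilon^2).\tag{A3}$$

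*Leakage between harmonics.* Let $\mu$ be a nonzero difference of two elements of $\Omega$. The sampling condition keeps $|\mu|h$ below $2\pi$ by a fixed margin, so $|1-e^{i\mu h}|\ge h/K$. Summation by parts gives, for any finitely supported sequence,

$$\Big|\sum_nx_ne^{i\mu t_n}\Big|\le\frac Kh\Big|\sum_n(x_n-x_{n-1})e^{i\mu t_n}\Big|.\tag{A4}$$

The window and its first derivative vanish at both ends. For $m=1,2$, the $m$th differences of $w_k(n)U(\varepsilon t_n)$ are therefore at most $KN_w^{-1}(\varepsilon h/\ell)^m\|U\|_{C^m}$, and at most $N_w+2$ of them are nonzero. Applying (A4) $m$ times,

$$\Big|\sum_nw_k(n)U(\varepsilon t_n)e^{i\mu t_n}\Big|\le K(\varepsilon/\ell)^m\|U\|_{C^m}.\tag{A5}$$

*Bias of the regression.* Insert (A3) into (5). Use (A5) with $m=2$ for $Z$ and $m=1$ for the terms of order $\varepsilon$, and do the same for their $\phi$-derivatives. Since $\varepsilon\le\ell^3$,

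$$\tilde Z_k=\sum_nw_k(n)Z(\varepsilon t_n)+O_1(\varepsilon)=Z(k\ell)+O_1(\ell).\tag{A6}$$

For nonresonant $\nu$ we obtain $\tilde F_{kj\nu}=F_{j\nu}(Z(k\ell))+O_1(\ell+\varepsilon/\ell^2)$. For $\nu=\omega_j$, the first equality in (A6) and Eq. (3) give the same formula with error $O_1(\ell+\varepsilon/\ell)$. In both cases,

$$\tilde F_{kj\nu}-F_{j\nu}(\tilde Z_k)=O_1(\ell).\tag{A7}$$

By (A6), the empirical Gram matrix of $m_\nu(\tilde Z_k)$ differs from the matrix in (4) by $O(\ell)$. For small $\ell$ it exceeds $\lambda I/4$, and its inverse is $O_1(1)$. The least-squares error is this inverse applied to the mean of $\overline{m_\nu(\tilde Z_k)}$ times the residual (A7). Together with (A6) at $k=0$, this gives

$$E(\phi):=\mathcal R[q^\phi]-\phi=O_1(\ell).$$

The $\psi$-component of $\mathcal R$ depends only on the $\tilde Z_k$, with Lipschitz constant $K/\ell$ in the maximum norm. Since $Z$ is independent of $v$, Eq. (A6) gives $\partial_v\tilde Z_k=O(\varepsilon)$. Thus $\|\partial_vE_\psi\|\le K\varepsilon/\ell\le K\ell^2$. We now fix $J$ so large that on $\mathcal D$

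$$|E|\le r_0/4,\qquad \|DE\|\le\tfrac14,\qquad\|\partial_vE_\psi\|\le K_1\varepsilon\le\tfrac14.\tag{A8}$$

From here on, constants may depend on $J$.

*Effect of noise.* We use a bounded number of Gaussian tail estimates, which hold together with probability at least $1-Ke^{-L^2}$. Because $\sum_nw_k(n)^2\le K/N$, measurement noise changes each $S_{kj\nu}$ by at most $KL\delta$.

Let $\tilde z$ be the difference between the randomly forced and noise-free amplitudes. Then $\tilde z=\mathcal I+\eta\mathcal M$, with $\mathcal I(0)=0$ and $|\mathcal I'|\le K|\tilde z|$. The Gaussian martingale $\mathcal M$ has bounded quadratic variation, so $\sup|\mathcal M|\le KL$. Gronwall's inequality gives $|\tilde z|+|\mathcal I'|\le KL\eta$. The forcing therefore changes $\tilde Z_k$ by at most $KL\eta$.

For a nonresonant $S_{kj\nu}$, apply (A4) to $x_n=w_k(n)\tilde z_n$ and to its conjugate, with $\mu=\pm\omega_j-\nu$. Here the subscript $n$ denotes the frame. The differences are

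$$[w_k(n)-w_k(n-1)]\tilde z_{n-1}+w_k(n)(\mathcal I_n-\mathcal I_{n-1})+\eta\,w_k(n)(\mathcal M_n-\mathcal M_{n-1}).$$

The first two terms sum in absolute value to at most $KL\eta/N$. The third yields a sum of independent Gaussians with standard deviation at most $K\eta/N$. Since $1/(Nh)=\varepsilon$, the forcing changes $S_{kj\nu}$ by at most $KL\varepsilon\eta$.

In total, $\tilde Z_k$ changes by at most $KL\Delta_u$, and each nonresonant $\tilde F_{kj\nu}$ by at most $KL\Delta_v$. For small $c$, the Gram matrices still exceed $\lambda I/8$. The regression is linear in its responses and Lipschitz in its design, and the noise-free responses are bounded. Hence $\mathbf n=\mathcal R[Y]-\mathcal R[q^{\phi^*}]$ satisfies

$$|\mathbf n_\psi|\le KL\Delta_u\le r_0/2,\qquad|\mathbf n_v|\le KL\Delta_v.\tag{A9}$$

*Contraction.* The map in (6) is

$$\phi\mapsto\Pi\big(\phi^*+\mathbf n+E(\phi^*)-E(\phi)\big).$$

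By (A8) and (A9), it sends $\mathcal D$ into itself with Lipschitz constant $1/4$, and $\phi_0\in\mathcal D$. This proves geometric convergence. Put $X=|\hat\psi-\psi^*|$ and $X_v=|\hat v-v^*|$. The two components of the fixed-point equation give

$$X\le|\mathbf n_\psi|+\tfrac14X+K_1\varepsilon X_v,\qquad X_v\le|\mathbf n_v|+\tfrac14(X+X_v).$$

It follows that $X_v\le(4|\mathbf n_v|+X)/3$ and $X\le\tfrac32|\mathbf n_\psi|+2K_1\varepsilon|\mathbf n_v|$. Since $\varepsilon\Delta_v\le\Delta_u\le\Delta_v$ and $X_v\le2R$, we obtain (7).

*Pruning.* After enlarging $K$, every library coefficient has error at most $KL\Delta_v$, so the threshold selects the true terms. Orthogonal projection onto a subspace containing $\mathbf C^*$ does not increase the weighted error, which is at most $KL$. This preserves both rates. The error in $v$ also stays bounded, because the hypothesis bounds $L\Delta_v$ unless $\mathbf C^*=0$, in which case the pruned model is exact. ∎

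## APPENDIX B: LONG-TIME PREDICTION

We prove Theorem 2. At $\varepsilon=0$, every orbit through the section returns transversally to its starting point at time $2\pi$. On compact sets, therefore,

$$P=\mathrm{id}+\varepsilon\Gamma(\cdot\,;u,v,\varepsilon),$$

and the return time is $2\pi+\varepsilon\Gamma^{\rm t}$, with $\Gamma$ and $\Gamma^{\rm t}$ smooth. The time-$2\pi$ map is $z\mapsto z+2\pi\varepsilon\bar f(z)+O(\varepsilon^2)$. Its first-order term determines $\Gamma$ and $\Gamma^{\rm t}$ at $\varepsilon=0$, so these are independent of $v$. Their $v$-derivatives are consequently $O(\varepsilon)$ in $C^1$. On a compact neighborhood of the forward $\Gamma_0$-orbits of $\mathcal K$,

$$\|\hat\Gamma-\Gamma\|_{C^1}+\|\hat\Gamma^{\rm t}-\Gamma^{\rm t}\|_{C^1}\le K\Delta,\tag{B1}$$

where $\Delta=|\hat u-u^*|+\varepsilon|\hat v-v^*|\le KL\Delta_u$.

By Lyapunov's theorem, there are an inner product and a closed ball $\mathcal B$ about the weak attractor on which $\langle x,D\Gamma_0\,x\rangle\le-3c|x|^2$. For small $\varepsilon$ and $\Delta$, both $P$ and $\hat P$ have Lipschitz constant at most $1-c\varepsilon$ on $\mathcal B$. They move its center by at most $K\varepsilon(\varepsilon+\Delta)$. Each therefore maps $\mathcal B$ into itself and has a fixed point that attracts all of $\mathcal B$.

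The flow of $\Gamma_0$ carries $\mathcal K$ into the ball of half the radius in bounded time. For the corresponding $O(1/\varepsilon)$ iterations, the discrete Gronwall inequality keeps both orbits within $K(\varepsilon+\Delta)$ of that flow and within $K\Delta$ of each other. Both then lie in $\mathcal B$, where their distance $D_n$ obeys

$$D_{n+1}\le(1-c\varepsilon)D_n+K\varepsilon\Delta.$$

Thus $D_n\le K\Delta$ for all $n$. This proves (8) and bounds the distance between the fixed points. Equation (B1) then gives the claims on periods and Jacobians. Finally, the two vector fields differ by at most $K\varepsilon|\hat{\mathbf C}-\mathbf C^*|\le K\Delta$. Integrating over one period gives the Hausdorff bound. ∎

## APPENDIX C: LIMITS ON ANY FITTING METHOD

We prove Theorem 3 by the two-point method [18]. Let $\mathbf H$ be the change in coefficients, with initial conditions unchanged. Admissibility is an open condition, so it persists for small $c$. Let KL be the Kullback–Leibler divergence between the two laws of the data. Revealing extra information can only increase it, and we do so in two ways.

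If $\eta>0$, reveal the whole paths. Let $F_{\mathbf H}$ be the polynomial with coefficients $\mathbf H$. Girsanov's theorem gives

$$\mathrm{KL}\le\frac{\varepsilon^2}{2s^2}\sum_{\rm trials}\mathbb E\int_0^T|\chi F_{\mathbf H}|^2dt\le\frac{K|\mathbf H|^2}{\eta^2}.$$

If $\delta>0$, reveal the Brownian motions instead. Let $z$ and $z^{\mathbf H}$ be the two solutions with the same forcing. The remaining noise is Gaussian, so

$$\mathrm{KL}\le\frac{M}{2\delta^2}\max_{\rm trials}\ \sup_\tau\mathbb E|z^{\mathbf H}-z|^2.$$

Gronwall's inequality gives $|z^{\mathbf H}-z|\le K|\mathbf H|$. Hence $\mathrm{KL}\le K|\mathbf H|^2/\max(\delta,\eta)^2$.

If $\mathbf H$ is nonresonant, the change in drift is $f_{\mathbf H}=\partial_tV_{\mathbf H}$, with $V_{\mathbf H}$ as in (A2). Itô's formula along $z^{\mathbf H}$ gives

$$\int_0^\tau f_{\mathbf H}\,d\tau'=\varepsilon\big[V_{\mathbf H}\big]_0^\tau-\varepsilon\int_0^\tau D_zV_{\mathbf H}\,dz^{\mathbf H}-\frac{\varepsilon\eta^2}{2}\int_0^\tau D_z^2V_{\mathbf H}:d\langle\mathcal M\rangle .$$

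Since $\eta\le1$, each term has root mean square at most $K\varepsilon|\mathbf H|$. Gronwall's inequality gives the same bound for $z^{\mathbf H}-z$. Hence $\mathrm{KL}\le K|\mathbf H|^2/\max(\delta/\varepsilon,\eta)^2$.

In both cases of the theorem, small $c$ makes $\mathrm{KL}\le1/2$. By Pinsker's inequality, the two error probabilities of any test sum to at least $1/2$. An estimator defines a test by choosing the nearer system. For one of the two systems, its error is therefore at least half their separation with probability at least $1/4$.

For the attractor, replace $F$ by $(1+a)F(\cdot/(1+a))$, with $a$ a small multiple of $\Delta_u$. This changes the coefficients by $O(a)$, so case (a) applies. It also dilates every noise-free orbit by exactly $1+a$. The limit cycle has size bounded below, so it moves by at least $ca$ in Hausdorff distance. ∎

## APPENDIX D: COUNTING THE HINGE ATTRACTORS

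For $\ddot\theta+\theta=\varepsilon F$, set $\theta=A\cos t+B\sin t$ and $\dot\theta=-A\sin t+B\cos t$. Then $(\dot A,\dot B)=\varepsilon F\,(-\sin t,\cos t)$. The period map is $\mathrm{id}+2\pi\varepsilon\Phi_\varepsilon$. On bounded sets, $\Phi_\varepsilon$ converges with its derivatives to the averaged field

$$\Phi_0=(-\langle F\sin t\rangle,\ \langle F\cos t\rangle).$$

We use $\langle\cos^4t\rangle=\langle\sin^4t\rangle=3/8$ and $\langle\cos^2t\sin^2t\rangle=1/8$.

*Proof of Theorem 4(a).* If $\beta_5=0$, the period map is affine and has at most one linearly stable fixed point. Otherwise,

$$\Phi_0=\frac{\beta_5r}{8}\,(2AB,\ A^2+3B^2)+\text{affine terms}.$$

The quadratic part vanishes in $\mathbb C^2$ only at the origin, with multiplicity four. Choose a complex ball that contains the given set and on whose boundary this part dominates. For small $\varepsilon$, $\Phi_\varepsilon$ is holomorphic on the ball and uniformly close to $\Phi_0$. By Rouché's theorem in $\mathbb C^2$, it has exactly four zeros there, counted with multiplicity.

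If the ball is large enough, the second component of $\Phi_\varepsilon$ has constant sign on the real boundary circle. The indices of the real zeros therefore sum to zero. A linearly stable fixed point has $\det D\Phi_\varepsilon>0$, so it is a simple zero of index $+1$. If there were three, the fourth zero would be simple, and real by conjugation symmetry. The indices would sum to at least two, a contradiction. ∎

*Proof of Theorem 4(b).* With $z=A-iB$, each resonant monomial has degree at most two in $z$ and at most one in $\bar z$. Thus $z'=U_0(z)+\bar zU_1(z)$, where $U_0$ and $U_1$ are polynomials of degree at most two.

Hyperbolic sinks survive small perturbations, so we may assume $\deg U_1=2$. By varying the constant term and using Sard's theorem, we may also assume that $U_0$ and $U_1$ are coprime and that all equilibria are nondegenerate.

We now count as for rational harmonic functions [19]. An equilibrium satisfies $\bar z=-U_0(z)/U_1(z)$. Substituting this into its own conjugate shows that $z$ is a fixed point of a rational map of degree four. There are at most five such points. The leading term $z^2\bar z$ has winding number one, so the indices sum to one. At most three equilibria can then have index $+1$. ∎

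*Proof of Theorem 5.* With $r^2=y^2+\dot y^2$, Eq. (12) gives $d(r^2)/dt=2\varepsilon g(1-r^2)\dot y^2$. By LaSalle's principle, $r\to1$ unless $r=0$. On $r=1$ the motion is exactly harmonic.

Put $y=\cos t$ and $Q(A)=\prod_i(A-\rho_i)$. Primes on $Q$ denote derivatives in $A$. The product in (13) equals

$$Q\cos^3t+Q'B\cos^2t\sin t+\tfrac12Q''B^2\cos t\sin^2t+B^3\sin^3t.$$

The term $\theta y$ does not contribute to $\Phi_0$. Hence

$$\Phi_0=(\kappa H_B-\gamma A,\ -\kappa H_A-\gamma B),\qquad H=3\int_0^AQ+\tfrac12Q'(A)B^2+\tfrac34B^4.\tag{D1}$$

The critical points of $H$ solve

$$B(Q'+3B^2)=0,\qquad 3Q+\tfrac12Q''B^2=0.$$

Those with $B=0$ are the three points $(\rho_i,0)$. Their Hessians are $Q'(\rho_i)\,\mathrm{diag}(3,1)$, which have positive determinant.

Those with $B\ne0$ satisfy $B^2=-Q'/3$ and $18Q=Q'Q''$. Shift $A$ to a variable $x$ in which $Q=x^3+\alpha_1x+\alpha_0$. Because the roots are real and distinct, $4\alpha_1^3+27\alpha_0^2<0$. The equation $18Q=Q'Q''$ has the single solution $x=-3\alpha_0/(2\alpha_1)$, at which

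$$Q'=\frac{4\alpha_1^3+27\alpha_0^2}{4\alpha_1^2}<0.$$

There are thus exactly two such points. At both, $H_{AA}=2Q'$ and $H_{BB}=-2Q'$, so the Hessian determinant is negative.

Along the flow of (D1), $dH/d\tau=-\gamma(AH_A+BH_B)$. The leading part of $H$ is $\tfrac34(A^2+B^2)^2$, so $dH/d\tau<0$ outside a disc independent of $\gamma$. All forward orbits are therefore bounded, and all equilibria lie in that disc. For small $\gamma$, the implicit function theorem gives exactly five equilibria, each within $O(\gamma)$ of a critical point. The Jacobian has trace $-2\gamma$, and its determinant has the sign of the Hessian determinant. Three equilibria are thus hyperbolic sinks, and two are saddles.

The flow contracts area everywhere, which excludes periodic orbits and closed loops of connecting orbits. By the Poincaré–Bendixson theorem, every orbit converges to an equilibrium. The three basins cover the plane except for the stable curves of the saddles, which have zero area.

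For small $\varepsilon$, the five zeros continue to $\Phi_\varepsilon$ with the same stability types, and there are no others in the given disc. Including the vertical amplitude adds the averaged equation $dr/d\tau=gr(1-r^2)/2$, with no drift of the vertical phase. The Jacobian is block triangular with additional eigenvalue $-g$. The three sinks are therefore weak attractors, and Appendix B gives the attracting cycles. This proves (a).

The argument of Appendix B, applied to the period map, shows that any compact subset of the three basins is attracted to the cycles for small $\varepsilon$. Such subsets exhaust the area of the disc, which proves (b).

For (c), take the second Fourier component of Eq. (13) on a cycle. The left side gives $-3$ times the second harmonic of $\theta$. The right side gives $\tfrac12\varepsilon\beta\rho_i\cos2t+O(\varepsilon\gamma+\varepsilon^2)$. ∎

## REFERENCES

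[1] S. L. Brunton, J. L. Proctor, and J. N. Kutz, Proc. Natl. Acad. Sci. U.S.A. **113**, 3932 (2016).

[2] D. A. Messenger and D. M. Bortz, Multiscale Model. Simul. **19**, 1474 (2021).

[3] S. Gugushvili and C. A. J. Klaassen, Bernoulli **18**, 1061 (2012).

[4] A. Z. Xia, M. X. Lim, J. Z. Kim, B. VanSaders, and H. M. Jaeger, Discovering the emergent nonlinear dynamics of acoustically levitated cube clusters, arXiv:2603.15894.

[5] T. Ma *et al.*, Encoding cumulation to learn perturbative nonlinear oscillatory dynamics (2026), as described in Ref. [6].

[6] T. Ma, L. Rosafalco, W. Cui, L. Zhao, and A. Frangi, One-shot learning for the complex dynamical behaviors of weakly nonlinear forced oscillators, arXiv:2604.15181.

[7] B. Dönmez and B. Rink, Reconstructing resonant phase oscillator interactions from noisy time series, arXiv:2605.08993.

[8] N. Kiran, Denoising-induced recovery of effective dynamics, arXiv:2611.19516.

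[9] S. Gailus and K. Spiliopoulos, Discrete-time statistical inference for multiscale diffusions, arXiv:1709.02223.

[10] Z. Li and N. M. Matzakos, arXiv:2608.10738.

[11] A. Loh and J. D. Mireles James, arXiv:2611.16706.

[12] J. A. Sanders, F. Verhulst, and J. Murdock, *Averaging Methods in Nonlinear Dynamical Systems*, 2nd ed. (Springer, 2007).

[13] H. J. Stetter, Numer. Math. **29**, 425 (1978).

[14] C. Gouriéroux, A. Monfort, and E. Renault, J. Appl. Econometrics **8**, S85 (1993).

[15] R. M. Rosenberg, J. Appl. Mech. **29**, 7 (1962).

[16] R. Lifshitz and M. C. Cross, in *Reviews of Nonlinear Dynamics and Complexity*, Vol. 1 (Wiley-VCH, 2008).

[17] J. Rudnick and M. Barmatz, J. Acoust. Soc. Am. **87**, 81 (1990).

[18] A. B. Tsybakov, *Introduction to Nonparametric Estimation* (Springer, 2009), Chap. 2.

[19] D. Khavinson and G. Neumann, Proc. Amer. Math. Soc. **134**, 1077 (2006).
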